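\documentclass[]{article}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{amsthm}
\usepackage[english]{babel}

\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\newcommand{\bfSig}{\mathbf{\Sigma}}
\newcommand{\bfPi}{\mathbf{\Pi}}
\newcommand{\bfDe}{\mathbf{\Delta}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\Pref}{\mathrm{Pref}}
\newcommand{\Adh}{\mathrm{Adh}}
\newcommand{\It}{\mathrm{It}}

\title{Wadge Degrees of Pushdown $k$-Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify up to Wadge equivalence the $k$-partitions of infinite words recognised by deterministic pushdown automata, and those whose components are recognised by nondeterministic visibly pushdown automata. In both cases the degrees are named by finite terms, built from iterated labeled trees with one additional operation of iteration. A name is computable from the automaton, and Wadge reducibility is decidable. In particular, Duparc's hierarchy of deterministic context-free $\omega$-languages is effective. The Wadge hierarchy of visibly pushdown $\omega$-languages has length $\omega^{\omega^\omega}$, and such a language is deterministic iff it is $\bfDe^0_3$.

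{\em Keywords.} Wadge reducibility, $k$-partition, pushdown automaton, visibly pushdown language, iterated labeled tree, decidability.
\end{abstract}

\section{Introduction}\label{in}

W. Wadge \cite{wad} proved that continuous reducibility almost well-orders the Borel sets of infinite words. K. Wagner \cite{wag} found that the regular $\omega$-languages occupy $\omega^\omega$ levels of this order, and that the level can be computed from an automaton. V. Selivanov \cite{s23} extended this to $k$-partitions, i.e. to functions with values in $\bar{k}=\{0,\ldots,k-1\}$. His main theorem identifies the Wadge degrees of regular $k$-partitions with the finite forests labeled by finite $\bar{k}$-labeled trees, under the homomorphism preorder. V. Podolskii and V. Selivanov \cite{ps} later gave a quadratic algorithm for comparing these degrees. The degrees of arbitrary Borel $k$-partitions were described by T. Kihara and A. Montalb\'an \cite{km} by means of countable iterated forests.

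Less is known about automata with a stack. For sets, J. Duparc \cite{d03} determined the hierarchy of deterministic context-free $\omega$-languages; it has length $\omega^{\omega^2}$. O. Finkel obtained an effective hierarchy for blind counter automata \cite{f01}, and showed that the degree of a nondeterministic pushdown automaton cannot be computed (see \cite{f08}). The paper \cite{s23} asks for an extension of its theory to deterministic and to nondeterministic visibly pushdown automata. Wagner's hierarchy was studied in the deterministic visibly pushdown setting in \cite{os,s23b}. The nondeterministic class is topologically richer, since it contains $\bfSig^0_3$-complete sets \cite{lms}. We know of no earlier description of its degrees, and of no earlier algorithm for Wadge reducibility between deterministic pushdown automata, even for $k=2$.

Here we solve these problems for all $k$. We add to the operations on finite forests a single operation of iteration. The resulting terms name exactly the degrees of deterministic pushdown $k$-partitions if the labels are finite trees, and exactly the degrees of visibly pushdown $k$-partitions if the labels are finite trees labeled by finite trees (Theorem \ref{main}). The terms of the first kind without iteration are the forests of \cite{s23}. The classification is effective, and Wadge reducibility is decidable (Theorem \ref{dec}). For $k=2$ we recover Duparc's ordinal and obtain the ordinal $\omega^{\omega^\omega}$ for visibly pushdown languages (Corollary \ref{length}). In that case the degrees can be described by a bound on the rank of forests; for $k>2$ this description fails (Proposition \ref{norank}). Finally, we characterise the visibly pushdown $k$-partitions that have a deterministic Muller acceptor, and decide this property (Theorem \ref{det}). For stair B\"uchi automata its decidability is due to C. L\"oding \cite{lo}.

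Several ideas are borrowed. Our two preorders on loops are modelled on Wagner's preorders on cycles, as used in \cite{s23}. The set of runs along which the degree stays constant is a standard device of Wadge theory \cite{d01,km}. The iteration generalises Duparc's multiplication by $\omega$ \cite{d03}. The recursion in Subsection \ref{toterms} resembles Newton iteration \cite{ekl}, and replacing counters by an $\omega$-regular winning condition is familiar from limitedness problems \cite{boj}.

Section \ref{prel} introduces the acceptors. Section \ref{fine} develops the tools about forests and terms. Section \ref{class} proves the classification, and Section \ref{compl} the algorithmic results.

For a set $\Lambda$ of finite words, $\Pref(\Lambda)$ is the set of prefixes of its members, and $\Adh(\Lambda)$ is the closed set of $\omega$-words all of whose finite prefixes are in $\Pref(\Lambda)$. The Baire space is $\cN=\omega^\omega$. For $k$-partitions $B,C$ of two spaces, $B\leq_{CA}C$ means that $B=C\circ g$ for a continuous $g$. Throughout, $k\geq2$.

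\section{Acceptors, runs, paths}\label{prel}

\subsection{Pushdown $k$-acceptors}

Fix a finite alphabet $X$ divided into calls, returns and internal letters, with at least one call and one return. The division matters only for visibly pushdown automata; otherwise $X$ is an arbitrary non-unary alphabet.

A {\em pushdown $k$-acceptor} has finite sets $Q$ of states and $\Gamma$ of stack symbols, and a set $\Delta$ of transitions $(q,\gamma,x,p,z)$ with $x\in X\cup\{\varepsilon\}$ and $z\in\Gamma^{\leq2}$. Such a transition reads $x$ and takes a configuration $(q,\gamma w)$ to $(p,zw)$. The pair $(q,\gamma)$ is the {\em head} of $(q,\gamma w)$, and for $a=(q,\gamma)$ we write $aw=(q,\gamma w)$. Each head has either one $\varepsilon$-transition and no other, or exactly one transition for each letter. The initial configuration is $c_0=(q_0,\#)$, and $\#$ is never removed from the bottom of the stack.

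We view runs as words over $\Delta$. A position of a run is a {\em step} if the stack is never lower at a later position. An infinite run $\rho$ has infinitely many steps. Let $I(\rho)$ be the set of transitions occurring in it infinitely often, and $S(\rho)$ the set of heads occurring at infinitely many steps. The last component of the acceptor is a function $A:P(\Delta)\times P(Q\times\Gamma)\to\bar{k}$, and the {\em value} of $\rho$ is $f(\rho)=A(I(\rho),S(\rho))$. The acceptor recognises the $k$-partition of $X^\omega$ sending each word to the value of its run. The components of this partition are Boolean combinations of $\bfSig^0_3$-sets.

The acceptor is {\em Muller} if $A$ depends only on its first argument. It is {\em visibly pushdown} if it has no $\varepsilon$-transitions and the stack height goes up by one on calls, goes down by one on returns (except at the bottom), and is unchanged on internal letters. We write
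\begin{itemize}\itemsep-1mm
\item $\mathcal{S}_k$ for the $k$-partitions recognised by arbitrary pushdown $k$-acceptors,
\item $\mathcal{D}_k$ for those recognised by Muller acceptors,
\item $\mathcal{V}_k$ for those recognised by visibly pushdown acceptors,
\item $\mathcal{DV}_k$ for those recognised by visibly pushdown Muller acceptors.
\end{itemize}
Thus $\mathcal{D}_2$ is the class of deterministic context-free $\omega$-languages. By \cite{lms}, nondeterministic B\"uchi visibly pushdown automata are effectively equivalent to deterministic ones with a parity condition evaluated at the steps. Their languages are closed under Boolean operations \cite{am}. Taking products, we see that $\mathcal{V}_k$ consists precisely of the $k$-partitions whose components are nondeterministic visibly pushdown $\omega$-languages.

We also use the following facts on finite words. Visibly pushdown languages are effectively closed under Boolean operations and concatenation, are recognised by deterministic visibly pushdown automata, have decidable emptiness, and coincide with the languages definable in monadic second-order logic with the matching relation \cite{am}. The stack contents reachable by a pushdown automaton in a given state form an effectively regular set \cite{bu}.

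\subsection{Runs and paths}\label{paths}

For any $c=(q,w)$ with $w\in\Gamma^*$, let $[c]\subseteq\Delta^\omega$ be the closed, possibly empty, set of infinite runs from $c$. The value of a run is unchanged by deleting a prefix. The recognised partition is Wadge equivalent to $f|_{[c_0]}$. Indeed, the map from inputs to runs is continuous. Conversely, send a run to the word it reads, padded by a fixed letter if that word is finite. This map is continuous because runs reading a finite word are isolated in $[c_0]$.

Write $q\xrightarrow{z}p$ if $(q,z)\to^*(p,\varepsilon)$, and call the relation $\xrightarrow{z}$ the {\em flow} of $z\in\Gamma^*$. More finely, let $\mu(z)$ be the set of triples $(q,J,p)$ such that some run from $(q,z)$ to $(p,\varepsilon)$ uses exactly the set $J$ of transitions. Both are computable morphisms from $\Gamma^*$ to finite monoids. We put $N=|Q|$.

A {\em path} from a head $a$ to a head $b$ with {\em residue} $z$ is a finite run from the one-symbol configuration $a$ to $bz$. It can be executed from every $aw$. Prefixes of paths are paths, and so are the segments of a run between two steps. The steps of a product of paths are the steps of its factors. The {\em type} of a path consists of $a$, $b$, $\mu(z)$, the set of its transitions, and the set of heads at its steps. The types of the factors determine the type of a product.

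Let $E$ be the finite set of idempotent types of nonempty paths, and let $\Lambda_e$ be the semigroup of nonempty paths of type $e\in E$. They lead from a head $a_e$, whose state we call $q_e$, to the same head; we call them {\em loops}. An infinite run {\em has type $e$} if it has a suffix in $\Lambda_e^\omega$. Its value is then $A(e):=A(I_e,S_e)$, where $I_e,S_e$ are the last two components of $e$. Ramsey's theorem gives two facts.
\begin{itemize}\itemsep-1mm
\item[(R1)] Every infinite run has a type.
\item[(R2)] There is a computable $K$ such that, in any product of $K$ nonempty paths, some $N+1$ consecutive nonempty blocks of factors are loops of the same type.
\end{itemize}
Regard a transition as a call, an internal letter or a return according as it writes two, one or no symbols. The paths of a given type then form an effectively visibly pushdown language over $\Delta$. To recognise it, simulate the stack, storing with each symbol the $\mu$-value of the word below it and the heads at the earlier steps.

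\section{Iterated forests and terms}\label{fine}

\subsection{Forests and the Wadge hierarchy}

All forests are countable and well founded, and $\bot$ is the empty forest. For forests labeled by a preorder, $F\leq_hG$ means that some monotone map from $F$ to $G$ sends each node to a node with a greater or equal label. Disjoint union $\bigsqcup$ is the supremum for $\leq_h$. The tree $\ell\cdot F$ is obtained by adding to $F$ a root labeled $\ell$. We often omit the subscript $h$ and identify equivalent forests. Note that
\begin{equation}\label{absorb}
\text{if }F\leq T\text{ and the root label of the tree }T\text{ is }\geq\ell,\text{ then }\ell\cdot F\leq T.
\end{equation}

Let $\widetilde{\cT}_k(0)$ be the antichain $\bar{k}$, and let $\widetilde{\cT}_k(n+1)$ consist of the trees labeled by $\widetilde{\cT}_k(n)$. Using only finite trees we get $\cT_k(n)$. Identifying $i<k$ with a one-node tree gives $\bar{k}\subseteq\cT_k(1)\subseteq\cT_k(2)$. Let $\bD$ be the class of forests labeled by $\widetilde{\cT}_k(2)$.

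For $Y\subseteq\cN$ we define classes of $k$-partitions $B$ of $Y$. The class $\cL^3(Y,i)$ contains only the constant $i$. For $n\leq2$ and $T=\ell\cdot\bigsqcup_jT_j\in\widetilde{\cT}_k(3-n)$ with trees $T_j$, put $B\in\cL^n(Y,T)$ if there are relatively $\bfSig^0_{n+1}$-sets $U_j\subseteq Y$ such that $B$ is in $\cL^n(U_j,T_j)$ on each $U_j$ and in $\cL^{n+1}(Y\setminus\bigcup_jU_j,\ell)$ on the remainder. For a forest $\bigsqcup_jT_j\in\bD$, the class $\cL^0(Y,\bigsqcup_jT_j)$ is defined in the same way, with open sets $U_j$ that cover $Y$. All these classes are preserved by continuous preimages, in particular by restrictions.

We use the following theorem of \cite{km}, with the set-theoretic description of the levels from \cite{s22}.

\begin{Proposition}\label{km}
For each nonempty $F\in\bD$ the class $\cL^0(\cN,F)$ has a Wadge complete element $\Omega_F$. We have $\Omega_F\leq_{CA}\Omega_G$ iff $F\leq_hG$. Every $k$-partition of $\cN$ with $\bfDe^0_4$ components is Wadge equivalent to some $\Omega_F$.
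\end{Proposition}

Nonempty closed sets $Z\subseteq\cN$ are retracts of $\cN$. Hence each $k$-partition $B$ of $Z$ with $\bfDe^0_4$ components has a {\em degree} $d(B)\in\bD$, and $B\in\cL^0(Z,F)$ iff $d(B)\leq F$. The empty function has degree $\bot$.

\subsection{Constructing reductions}

In this subsection $\Delta$ is any finite alphabet, and $\ell\in\cT_k(2)$. A closed set $P\subseteq\Delta^\omega$ is {\em $\ell$-hard} for a $k$-partition $f$ if, for all $Y\subseteq\cN$ and $B\in\cL^1(Y,\ell)$, some continuous $g:\cN\to P$ satisfies $B=f\circ g$ on $Y$.

\begin{Lemma}\label{sum}
Let $P\subseteq Z\subseteq\Delta^\omega$ be closed, let $f:Z\to\bar{k}$ have $\bfDe^0_4$ components, and let $d_u$ be the degree of $f$ on $Z\cap u\Delta^\omega$.
\begin{enumerate}\itemsep-1mm
\item If $P$ is $\ell$-hard and $F\leq d_u$ for all prefixes $u$ of members of $P$, then $\ell\cdot F\leq d(f)$.
\item If $f|_P\in\cL^1(P,\ell)$ and each point of $Z\setminus P$ has a prefix $u$ with $d_u\leq F$, then $d(f)\leq\ell\cdot F$. If moreover $P=\emptyset$, then $d(f)\leq F$.
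\end{enumerate}
\end{Lemma}

{\em Proof.} (1) Let $B\in\cL^0(\cN,\ell\cdot F)$, let $U$ be the union of the witnessing open sets, and take $g$ for $B$ on $\cN\setminus U$. On input $\xi$, write $g(\xi)$ until a cylinder around $\xi$ is seen to lie in $U$. On this cylinder $B$ has degree at most $F\leq d_u$, where $u$ is the word written so far. So we can continue with a reduction of it to $f$ on $Z\cap u\Delta^\omega$.

(2) Collect the open covers witnessing $d_u\leq F$. They put $f$ in $\cL^0(Z,\ell\cdot\bigsqcup_uF)$, or in $\cL^0(Z,\bigsqcup_uF)$ if $P=\emptyset$. \qed

\medskip
For nonempty subsemigroups $\Lambda,\Lambda'$ of $\Delta^+$, define
\begin{align*}
\Lambda\leq_1\Lambda'&\iff s\Lambda'\subseteq\Pref(\Lambda)\text{ for some word }s,\\
\Lambda\leq_2\Lambda'&\iff s\Lambda'x\subseteq\Lambda\text{ and }x\Lambda\subseteq\Pref(\Lambda')\text{ for some words }s,x.
\end{align*}
Composing the witnesses shows that these are preorders. Clearly $\Lambda\leq_2\Lambda'$ implies $\Lambda\equiv_1\Lambda'$. It is essential that the same $x$ occurs in both conditions for $\leq_2$.

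Write $T$ for the underlying tree of $\ell$, and $(V_\tau,v_\tau)$ for the $\bar{k}$-labeled tree at $\tau\in T$. All roots are denoted by $\varepsilon$.

\begin{Lemma}\label{hard}
Let semigroups $\Lambda_{\tau\sigma}$ ($\tau\in T$, $\sigma\in V_\tau$) satisfy $\Lambda_{\tau\varepsilon}\leq_1\Lambda_{\tau'\varepsilon}$ for children $\tau'$ of $\tau$, and $\Lambda_{\tau\sigma}\leq_2\Lambda_{\tau\sigma'}$ for children $\sigma'$ of $\sigma$. Suppose that $f$ takes the value $v_\tau(\sigma)$ on all words of $\Adh(\Lambda_{\varepsilon\varepsilon})$ with a suffix in $\Lambda_{\tau\sigma}^\omega$. Then $\Adh(\Lambda_{\varepsilon\varepsilon})$ is $\ell$-hard for $f$.
\end{Lemma}

{\em Proof.} First consider one inner tree $(V,v)$, with semigroups $\Lambda_\sigma$ and $\Lambda=\Lambda_\varepsilon$. Let $B\in\cL^2(Y,V)$. We construct a strategy for the following game. In round $n$ we receive $\xi(n)$ and a word $o_n\in\Lambda$ chosen by an opponent. We answer with a word $p_n$ such that $o_0p_0\cdots o_np_n\in\Lambda$. If $\xi\in Y$, the infinite word produced must have a suffix in some $\Lambda_\sigma^\omega$ with $v(\sigma)=B(\xi)$.

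If $V$ has one node, answer with empty words. Otherwise there are $\bfPi^0_2$-sets $G_0,G_1,\ldots\subseteq\cN$ and immediate subtrees $V_m$ of $V$ (with repetitions) such that $B$ is in $\cL^2(Y\cap G_m,V_m)$ on $Y\cap G_m$, and equals $v(\varepsilon)$ on $Y\setminus\bigcup G_m$. Let $G_m$ be the set of sequences with infinitely many prefixes in $W_m$. Let $\Lambda_m$ be the semigroup at the root of $V_m$, and let $s_m,x_m$ witness $\Lambda\leq_2\Lambda_m$.

After round $n$ the word will be $b_0\cdots b_n$, where
$$b_m=y_ms_m\lambda_mx_m\in\Lambda,\qquad y_m\in\Lambda\cup\{\varepsilon\}.$$
Here $\lambda_m\in\Lambda_m$ is the word produced so far by a copy of the strategy for $V_m$ and $Y\cap G_m$. Each copy reads $\xi$ from the beginning, one letter in each of its own rounds. A {\em fresh} block starts a new copy and plays its first round against a fixed word of $\Lambda_m$.

In round $n$, look for the least $m<n$ with $\xi\upharpoonright_n\in W_m$. If there is none, add a fresh block $b_n$ with $y_n=o_n$. If there is one, the word following $\lambda_m$ is $x_mb_{m+1}\cdots b_{n-1}o_n\in x_m\Lambda$. Extend it to a member of $\Lambda_m$ and treat this as the opponent's next move in copy $m$. Append the answer of that copy, then $x_m$, and then fresh blocks $b_{m+1},\ldots,b_n$.

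If $m$ is least with $\xi\in G_m$, then eventually copy $m$ is never replaced and it plays infinitely many rounds. Its word is then a suffix of ours. If there is no such $m$, every block stabilises and our word is in $\Lambda^\omega$. So the strategy works.

Now let $B\in\cL^1(Y,\ell)$ and $\Lambda=\Lambda_{\varepsilon\varepsilon}$. By induction on $T$ we construct a continuous $g:\cN\to\Adh(\Lambda)$ such that, for $\xi\in Y$, the word $g(\xi)$ has a suffix in some $\Lambda_{\tau\sigma}^\omega$ with $v_\tau(\sigma)=B(\xi)$. If $T$ has one node, use the strategy above against a fixed word of $\Lambda$. Otherwise there are closed sets $C_0,C_1,\ldots$ such that on each $Y\cap C_m$ the partition $B$ is in the class of an immediate subtree of $\ell$, and on $Y\setminus\bigcup C_m$ it is in the $\cL^2$-class of $V_\varepsilon$. Let $g_m$ be given by induction for $Y\cap C_m$, and choose $s_m$ with $s_mg_m(\cN)\subseteq\Adh(\Lambda)$.

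In phase $m$, write $s_mg_m(\xi)$ until $\xi\notin C_m$ is seen. If this happens, extend the word written in this phase to some $o_m\in\Lambda$, play round $m$ of the strategy for $V_\varepsilon$, and pass to phase $m+1$. If $m$ is least with $\xi\in C_m$, the output has the suffix $g_m(\xi)$. If there is no such $m$, the output is a complete play of the strategy. \qed

\subsection{Terms}\label{terms}

Let $R$ be $\cT_k(1)$ or $\cT_k(2)$. The {\em terms} over $R$ are generated by
$$t::=y\ \mid\ \bot\ \mid\ t\sqcup t\ \mid\ \ell\cdot t\ \mid\ \It_y(t,t'),$$
where $y$ is a variable and $\ell\in R$. Variables range over $\bD$. The operator $\It_y$ binds $y$ in both arguments, and
$$\It_y(t,t')=\bigsqcup_{n<\omega}t[y:=t'^{(n)}],\qquad t'^{(0)}=\bot,\quad t'^{(n+1)}=t'[y:=t'^{(n)}].$$
We assume that $y$ is free in $t$; otherwise the expression just means $t$. By induction, the value of a term is monotone in its free variables and is at least as large as each of them. For example, $\It_y(y,0\cdot1\cdot y)$ is the join of all finite chains with alternating labels $0,1$.

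Let $\cI_R$ be the set of values of the closed terms
$$\ell_1\cdot t_1\sqcup\cdots\sqcup\ell_m\cdot t_m,\qquad m\geq1.$$
These forests will be the names of our degrees.

A closed term with distinct bound variables can be read as a program with one counter for each variable. Its {\em graph} has the occurrences of subterms as nodes. There are edges from $t_1\sqcup t_2$ to $t_1$ and $t_2$, and from a {\em label node} $\ell\cdot t_1$ to $t_1$. For a binder $\It_y(t_1,t_2)$ there is an edge from it to $t_1$, which {\em loads} $y$, and an edge from each occurrence of $y$ to $t_2$, which {\em spends} $y$. In a {\em legal walk} from the root, a load sets the counter to any natural number, and a spend requires a positive counter and decrements it.

After spending $y$, a walk stays strictly inside the binder of $y$ until it spends a variable bound further out. All edges other than spends go down in the term. Hence on an infinite walk some variable is spent infinitely often and loaded only finitely often: take an outermost variable among those spent infinitely often. So legal walks are finite.

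A {\em position} is a node together with counter values for the variables in scope. Its value is that of the subterm, with each variable replaced by the iterate that its counter indicates. This is again the value of a closed term. By well-founded induction, the value of a position is the forest of legal walks from it to label nodes, ordered by extension. In particular, each tree in the value of a closed term is the value of a closed term $\ell\cdot t$.

A {\em system} is a finite list of equations $y_i=t_i(\bar{y},\bar{x})$. Its {\em approximants} are $\bar{y}^{(0)}=\bar{\bot}$ and $\bar{y}^{(n+1)}=\bar{t}(\bar{y}^{(n)},\bar{x})$.

\begin{Lemma}\label{system}
Given a system and a term $t(\bar{y},\bar{x})$, one can compute a term equivalent to $\bigsqcup_nt(\bar{y}^{(n)},\bar{x})$.
\end{Lemma}

{\em Proof.} Use induction on the number of unknowns. Draw an edge from $i$ to $j$ if $y_j$ is free in $t_i$, and take a strongly connected component $C$ with no outgoing edges. Treat $\bar{y}_C$ as parameters of the other equations. With these parameters set to $\bar{y}_C^{(m)}$, the $n$-th approximant of the other unknowns is below the $(m+n)$-th approximant of the whole system. It is above the $n$-th one if $m\geq n$. So, by induction, the join equals $\bigsqcup_mt'(\bar{y}_C^{(m)},\bar{x})$ for a term $t'$.

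Put $h(y,\bar{x})=\bigsqcup_{i\in C}t_i(y,\ldots,y,\bar{x})$. Since a term dominates its free variables, $y_j^{(m)}\leq y_i^{(m+|C|)}$ for $i,j\in C$. Induction on $m$ now gives $y_i^{(m)}\leq h^{(m)}\leq y_i^{(m(|C|+1))}$. The join is therefore $\It_y(t'(y,\ldots,y,\bar{x}),h)$. \qed

\subsection{Joins over regular languages}

We return to the sets $Q,\Gamma$ and the flows of an acceptor. Call a family of tuples $\bar{x}^w\in\bD^Q$, indexed by $w\in\Gamma^*$, {\em coherent} if
\begin{itemize}\itemsep-1mm
\item[(F1)] $q\xrightarrow{z}p$ implies $\bar{x}^{w}(p)\leq\bar{x}^{zw}(q)$;
\item[(F2)] if $\bar{x}^w(p)\leq\bar{x}^{w'}(p)$ whenever $q\xrightarrow{z}p$, then $\bar{x}^{zw}(q)\leq\bar{x}^{zw'}(q)$.
\end{itemize}

\begin{Lemma}\label{insert}
Let $z_1,\ldots,z_N$ have the same idempotent flow, let $y$ be empty or have that flow, and put $z=z_1\cdots z_N$. Then $\bar{x}^{zw}\leq\bar{x}^{zyzw}$ for every coherent family and every $w$.
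\end{Lemma}

{\em Proof.} For $0\leq i\leq N$ put $w_i=z_{i+1}\cdots z_Nw$ and $w_i'=z_{i+1}\cdots z_Nyzw$. Suppose that the inequality fails at $p_0$. By (F2) there are $p_0\xrightarrow{z_1}p_1\cdots\xrightarrow{z_N}p_N$ with $\bar{x}^{w_i}(p_i)\not\leq\bar{x}^{w_i'}(p_i)$ for all $i$. Some state $p_i$ is repeated, so $(p_i,p_i)$ belongs to the common flow. But $w_i'$ is $w_i$ preceded by a word with this flow, contradicting (F1). \qed

\medskip
Let operators $\Phi_\gamma:\bD^Q\to\bD^Q$, $\gamma\in\Gamma$, be given by tuples of terms. They {\em respect the flows} if $\Phi_\gamma(\bar{x})(q)$ depends only on the $x_p$ with $q\xrightarrow{\gamma}p$, and dominates each of these. Put $\Phi_{zw}=\Phi_z\circ\Phi_w$, with $\Phi_\varepsilon$ the identity. The family $\Phi_w(\bar{x})$ is then coherent.

\begin{Proposition}\label{regjoin}
Given operators $\Phi_\gamma$ that respect the flows, a regular language $L\subseteq\Gamma^*$ and a term $t$, one can compute a term equivalent to $\bigsqcup_{z\in L}t(\Phi_z(\bar{x}))$.
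\end{Proposition}

{\em Proof.} A system with a designated $Q$-tuple of output unknowns defines approximating operators $\theta_n:\bD^Q\to\bD^Q$. Call a nondecreasing sequence of operators $\Theta_n$ {\em rational} if it is mutually cofinal with such a sequence $\theta_n$. Constant sequences given by terms are rational. So are the compositions $\Theta_n\Theta_n'$ of rational sequences: substitute the outputs of one system for the parameters of the other.

If $\Theta_n$ is rational and $\Theta_n\leq\Theta_n^2$, then $\Theta_n^{n+1}$ is rational. To see this, take two copies of the system, with parameters $\bar{x}$ and $\bar{u}$ respectively. Make $\bar{u}$ new unknowns, equal to the join of the outputs of both copies. If $\theta_n\leq\Theta_m$, then $\bar{u}^{(j)}\leq\Theta_m^j(\bar{x})$ for $j\leq n$. Conversely, $\bar{u}^{(j(n+1))}\geq\theta_n^j(\bar{x})$ for $j\geq1$. Both inequalities follow by induction on $j$.

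Write $z\preceq z'$ if $\Phi_z\leq\Phi_{z'}$. This preorder is compatible with concatenation. A {\em ray} is a $\preceq$-nondecreasing sequence of words $z(n)$ for which $\Phi_{z(n)}$ is rational. A language is {\em tame} if it contains finitely many rays such that each of its words is $\preceq$ a member of one of them. By Lemma \ref{system}, it suffices to show that $L$ is effectively tame.

Finite languages are tame, and tameness is preserved by union and concatenation. Take a morphism to a finite monoid that recognises $L$ and determines the flow. Simon's factorisation forest theorem \cite{sim} implies that $L$ is effectively obtained from finite languages by union, concatenation, and the operation $M\mapsto M^+$ applied only to languages mapped to a single idempotent. So it remains to treat $M^+$, where $M$ is tame and all its words have the same idempotent flow.

Let $z_1(n),\ldots,z_r(n)$ be the rays of $M$. For a word $J=j_1\cdots j_m$ over $\{1,\ldots,r\}$, put $J(n)=z_{j_1}(n)\cdots z_{j_m}(n)$. Every word of $M^+$ is $\preceq$ some $J(n)$. Let $B$ be a concatenation of all index words of length $N+1$. Lemma \ref{insert}, applied to the first $N$ letters of $B$, gives $B(n)\preceq B(n)^2$. Thus $B(n)^{n+1}$ is a ray. We claim that the following rays suffice for $M^+$:
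$$J(n)\quad(1\leq|J|\leq N),\qquad J(n)B(n)^{n+1}J'(n)\quad(|J|=|J'|=N).$$
Let $|J|=m>N$. Let $J_i$ and $J_i^+$ be the factors of $J$ of lengths $N$ and $N+1$ that start at position $i$. Applying Lemma \ref{insert} successively to $J_1,J_2,\ldots,J_{m-N+1}$, we get, for arbitrary index words $Y_i$,
$$J(n)\preceq\bigl(J_1\,Y_1J_1^+Y_2J_2^+\cdots Y_{m-N}J_{m-N}^+Y_{m-N+1}\,J_{m-N+1}\bigr)(n).$$
Each $J_i^+$ is a factor of $B$, so the $Y_i$ can be chosen to make the middle part equal to $B^{m-N}$. Increasing $n$ proves the claim. \qed

\section{Classifying pushdown $k$-partitions}\label{class}

The main result is the following.

\begin{Theorem}\label{main}
The map $B\mapsto d(B)$ induces isomorphisms between the quotient-posets of
\begin{enumerate}\itemsep-1mm
\item $(\mathcal{D}_k;\leq_{CA})$, $(\mathcal{DV}_k;\leq_{CA})$ and $(\cI_{\cT_k(1)};\leq_h)$;
\item $(\mathcal{S}_k;\leq_{CA})$, $(\mathcal{V}_k;\leq_{CA})$ and $(\cI_{\cT_k(2)};\leq_h)$.
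\end{enumerate}
\end{Theorem}

We first realise all the terms. We then attach a label to each type of loops, and assemble these labels into a term for a given acceptor.

\subsection{From terms to acceptors}

\begin{Proposition}\label{realise}
From a term for $F\in\cI_{\cT_k(2)}$ one can compute a visibly pushdown $k$-acceptor of degree $F$. For terms over $\cT_k(1)$ the acceptor is Muller.
\end{Proposition}

{\em Proof.} We start with a gadget for a label $\ell$, in the notation of Lemma \ref{hard}. Its stack symbols are the tuples in $\prod_{\tau\in T}V_\tau$, and its empty stack counts as the tuple of roots. A move has an arbitrary {\em tag} $\tau\in T$, and either pushes an arbitrary tuple or pops one. For an infinite sequence of moves, let $\tau^*$ be the meet of the tags occurring infinitely often. Let $\sigma^*$ be the meet of the $\tau^*$-coordinates of the tuples that are on top at infinitely many steps. The value of the sequence is $v_{\tau^*}(\sigma^*)$.

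The condition ``almost all tags extend $\tau$'' is $\bfSig^0_2$. The condition ``at almost all steps the $\tau$-coordinate of the top extends $\sigma$'' is $\bfSig^0_3$. These sets put the value function in the $\cL^1$-class of $\ell$.

For hardness, let $\Lambda_{\tau\sigma}$ consist of the finite sequences of moves such that all pops are matched, all tags extend $\tau$, all unmatched pushes have $\tau$-coordinate extending $\sigma$, and the last move has tag $\tau$ and pushes a tuple with $\tau$-coordinate $\sigma$. If $\tau'$ extends $\tau$, then $\Lambda_{\tau'\varepsilon}\subseteq\Pref(\Lambda_{\tau\varepsilon})$. If $\sigma'$ extends $\sigma$, then $\Lambda_{\tau\sigma}\leq_2\Lambda_{\tau\sigma'}$: take $s$ empty and $x$ a one-move member of $\Lambda_{\tau\sigma}$, and note that everything pushed can be popped again. By Lemma \ref{hard} the gadget is $\ell$-hard.

Now let $F=\ell_1\cdot t_1\sqcup\cdots\sqcup\ell_m\cdot t_m$. The acceptor uses the first $m$ letters to select a summand, and then follows a legal walk in the graph of the term. It keeps the counters in scope on the stack in unary, with a separate symbol for each variable and the innermost variable on top. A load pushes any number of symbols. To spend $y$, it pops the counters of the variables bound inside the binder of $y$, and then one symbol for $y$. At a label node it runs the gadget on top of the stack until a special move is made; it then pops the symbols of the gadget and walks on.

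To make this visibly pushdown, fix a call $c$ and a return $r$. The $j$-th available move is requested by the input $c^jr^j$, followed by $c$ if the move pushes and by $r$ if it pops. Any other input leads to a sink, and so does a walk that gets stuck. A run that stays in a gadget forever gets the value defined above. A run that ends in a sink or loads forever gets the value $v_\varepsilon(\varepsilon)$ of the last label visited. There are no other runs, because legal walks are finite. The value is a function of $I(\rho)$ and $S(\rho)$, and of $I(\rho)$ alone if all $V_\tau$ are singletons.

We check by well-founded induction that, on entering a label node in a position of value $\ell\cdot G$, the remaining partition has degree $\ell\cdot G$. Here $G$ is the join of the values of the next positions at label nodes. Let $P_0$ be the set of inputs that stay in the gadget, and $P\supseteq P_0$ the set of those that enter no further label node. Both sets are closed. The set $P_0$ is $\ell$-hard, and every next position is reachable after every prefix of a member of $P_0$. On $P$ the partition is in $\cL^1(P,\ell)$, since it has the root value on $P\setminus P_0$. The two parts of Lemma \ref{sum} give the two inequalities. The initial choice of a summand takes the join. \qed

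\subsection{Loops and their labels}\label{loops}

Fix an acceptor. For $e,e'\in E$ and $i=1,2$, write $e\leq_ie'$ if $\Lambda_e\leq_i\Lambda_{e'}$.

\begin{Lemma}\label{crit}
The preorders $\leq_1,\leq_2$ on $E$ are computable, and are characterised as follows.
\begin{enumerate}\itemsep-1mm
\item $e\leq_1e'$ iff some word of $\Lambda_e$ has a factor in $\Lambda_{e'}\Lambda_{e'}$.
\item $e\leq_2e'$ iff there are paths $s,x$ and a loop $\lambda'\in\Lambda_{e'}$ such that $s\lambda'x\in\Lambda_e$ and $x\Lambda_e\Lambda_e$ meets $\Pref(\Lambda_{e'})$.
\end{enumerate}
\end{Lemma}

{\em Proof.} Both conditions are clearly necessary. For sufficiency we show that
\begin{equation}\label{replace}
\text{if }\lambda_1,\lambda_2\in\Lambda_{e'}\text{ and }u\lambda_1\lambda_2y\in\Lambda_e,\text{ then }u\lambda_1\Lambda_{e'}\subseteq\Pref(\Lambda_e).
\end{equation}
Let $\lambda\in\Lambda_{e'}$, and let $h$ be the stack height after $u\lambda_1$. If $y$ never goes below height $h$, then $\lambda_2y$ is a path, and $u\lambda_1\lambda\lambda_2y$ has type $e$. Otherwise write $y=y_1y_2$, where $y_1$ ends at the first position of height $h-1$. The residues of $\lambda$ and $\lambda_2$ have the same $\mu$-value. So after $u\lambda_1\lambda$ there is a run $y_1'$ down to height $h-1$ with the same final state and the same set of transitions as $y_1$. The replaced segment contains no step before its end. Hence $u\lambda_1\lambda y_1'y_2$ has type $e$. This proves (\ref{replace}), and with it (1).

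For (2), let $x\kappa_1\kappa_2\in\Pref(\Lambda_{e'})$ with $\kappa_1,\kappa_2\in\Lambda_e$. By (\ref{replace}), $x\kappa_1\Lambda_e\subseteq\Pref(\Lambda_{e'})$. Also $s\Lambda_{e'}x\kappa_1\subseteq\Lambda_e$, since these words are products of paths. So $s$ and $x\kappa_1$ are witnesses.

Once the types of $s$ and $x$ are fixed, both criteria ask whether a visibly pushdown language is nonempty. \qed

\medskip
If $e\leq_1e'$ then $I_e\supseteq I_{e'}$, and if $e\leq_2e'$ then also $S_e\supseteq S_{e'}$. Thus $A(e)$ is constant on $\equiv_2$-classes. For Muller acceptors it is constant on $\equiv_1$-classes.

\begin{Lemma}\label{least}
Every $\equiv_1$-class has a $\leq_2$-least element.
\end{Lemma}

{\em Proof.} It suffices to find a common lower bound of $e\equiv_1e'$. Let $t\Lambda_{e'}\subseteq\Pref(\Lambda_e)$ and $t'\Lambda_e\subseteq\Pref(\Lambda_{e'})$, and choose $\lambda\in\Lambda_e$, $\lambda'\in\Lambda_{e'}$. Then $\pi=\lambda t\lambda't'$ is a path from $a_e$ to $a_e$, and some power $\pi^n$ has a type $e_0\in E$. By the two inclusions, $t\lambda't'\pi^j\in\Pref(\Lambda_e)$ and $t'\pi^j\in\Pref(\Lambda_{e'})$ for all $j$. Apply Lemma \ref{crit}(2) to the factorisations $\pi^n=\lambda\,(t\lambda't'\pi^{n-1})$ and $\pi^n=(\lambda t)\,\lambda'\,(t'\pi^{n-1})$. It gives $e_0\leq_2e$ and $e_0\leq_2e'$. \qed

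\medskip
Let $H_e=\bigcap_n\Lambda_e^n\Delta^\omega$. This is a $\bfPi^0_2$-set, and $\Lambda_e^\omega\subseteq H_e\subseteq\Adh(\Lambda_e)$.

\begin{Lemma}\label{topol}
Let a run $\rho$ have type $e'$. If $\rho\in\Adh(\Lambda_e)$ then $e\leq_1e'$. If $\rho\in H_e$ then $e\leq_2e'$.
\end{Lemma}

{\em Proof.} The first claim follows from Lemma \ref{crit}(1). For the second, write $\rho=u\lambda_1'\lambda_2'\cdots$ with $\lambda_i'\in\Lambda_{e'}$, and put $j=|u\lambda_1'|$. Take a prefix $\lambda_1\cdots\lambda_{j+2}$ of $\rho$ with $\lambda_i\in\Lambda_e$, and write $\lambda_1\cdots\lambda_j=u\lambda_1'x$. Then $x\lambda_{j+1}\lambda_{j+2}$ is a prefix of $\lambda_2'\lambda_3'\cdots$. The words $u$ and $x$ are prefixes of paths, so Lemma \ref{crit}(2) applies. \qed

\medskip
In particular, all types of one run are $\equiv_2$-equivalent. The runs with a type $\geq_1e$ are those in $\bigcup_{e'\geq_1e}\Delta^*\Adh(\Lambda_{e'})$, which is a $\bfSig^0_2$-set. The runs with a type $\geq_2e$ are those in $\bigcup_{e'\geq_2e}\Delta^*H_{e'}$, which is a $\bfSig^0_3$-set.

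We now unfold the two preorders. For an $\equiv_1$-class $C$, let $V_C$ be the tree of strictly increasing chains of $\equiv_2$-classes in $C$ that start at the least one. Label each chain by the value of $A$ on its last member. Let $\ell_e\in\cT_k(2)$ be the tree of strictly increasing chains of $\equiv_1$-classes that start at the class of $e$, where a chain ending in $C$ is labeled $V_C$. The label $\ell_e$ is computable. For a Muller acceptor each $V_C$ has constant labeling, so we may take $\ell_e\in\cT_k(1)$.

\begin{Proposition}\label{label}
The set $\Adh(\Lambda_e)$ is $\ell_e$-hard for $f$. If $Y$ is a set of runs with types $\geq_1e$, then $f|_Y\in\cL^1(Y,\ell_e)$.
\end{Proposition}

{\em Proof.} Choose a type in each $\equiv_2$-class and apply Lemma \ref{hard}. It shows that $\Adh(\Lambda_{e_0})$ is $\ell_e$-hard, where $e_0$ is $\leq_2$-least in the class of $e$. For some $s$ we have $s\Adh(\Lambda_{e_0})\subseteq\Adh(\Lambda_e)$, which gives the first claim.

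The second claim follows by induction on the trees, using the $\bfSig^0_2$-sets above for the outer tree and the $\bfSig^0_3$-sets for the inner trees. On each final remainder the types lie in one $\equiv_2$-class, so $f$ is constant there. \qed

\subsection{From acceptors to terms}\label{toterms}

Let $d(c)$ be the degree of $f|_{[c]}$, and put $d_w=(d(q,w))_{q\in Q}$. The degree never increases along a run, which gives (F1) for the family $d_w$. For (F2), copy a run until it removes $z$, and then apply the reduction for the state it has reached. So this family is coherent.

A configuration is {\em $e$-stable} if it is the end of a run with a suffix in $\Lambda_e^N$.

\begin{Lemma}\label{stable}
If $c$ is $e$-stable, then executing a word of $\Pref(\Lambda_e)$ from $c$ does not change the degree. Moreover, $\ell_e\cdot d(c)\leq d(c)$.
\end{Lemma}

{\em Proof.} Write $c=a_ezw$, where $z$ is the residue of the last $N$ loops. One more loop, with residue $y$, leads to $a_eyzw$. Repeating the $N$ loops then leads to $a_ezyzw$. By Lemma \ref{insert} and (F2),
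$$d(c)\leq d(a_ezyzw)\leq d(a_eyzw)\leq d(c).$$
This proves the first claim. The second follows from Proposition \ref{label} and Lemma \ref{sum}(1). \qed

\medskip
The {\em depth} of a configuration $aw$ is the supremum of the $n$ for which some product $u_1\cdots u_n$ of paths, executed from $aw$, strictly lowers the degree on each factor. Every depth is less than $K$. Otherwise (R2) would give a loop of some type $e$ that lowers the degree although it starts at an $e$-stable configuration.

Let $L(q,\gamma,e)$ be the set of words $z$ such that a path in $\Delta^*\Lambda_e^N$ leads from $(q,\gamma)$ to $(q_e,z)$. It is effectively regular: it is a projection of the set of stack contents reached by a pushdown automaton that simulates the path and checks its form. Define operators $\Phi^r_\gamma$ by
\begin{align*}
\Phi^0_\gamma(\bar{x})(q)&=\bigsqcup\{x_p\mid q\xrightarrow{\gamma}p\},\\
\Phi^{r+1}_\gamma(\bar{x})(q)&=\bigsqcup_{(q,\gamma)\to^*(p,z)}\Phi^r_z(\bar{x})(p)\ \sqcup\ \bigsqcup_{e\in E}\ \bigsqcup_{z\in L(q,\gamma,e)}\ell_e\cdot\Phi^r_z(\bar{x})(q_e).
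\end{align*}
In the first join of the second line, $z$ may be empty. Clearly $\Phi^r_\gamma\leq\Phi^{r+1}_\gamma$. By induction and Proposition \ref{regjoin}, these operators respect the flows and are given by computable tuples of terms in the labels $\ell_e$. Furthermore,
\begin{equation}\label{reach}
(p,z)\to^*(p',z')\quad\text{implies}\quad\Phi^r_{z'}(\bar{x})(p')\leq\Phi^{r+1}_z(\bar{x})(p).
\end{equation}
This is trivial for $z=\varepsilon$. Otherwise we can write $z=z_1\gamma z_2$ and $z'=z_3z_2$, with $p\xrightarrow{z_1}p''$ and $(p'',\gamma)\to^*(p',z_3)$. Then
$$\Phi^{r+1}_z(\bar{x})(p)\geq\Phi^{r+1}_\gamma(\Phi^r_{z_2}(\bar{x}))(p'')\geq\Phi^r_{z_3z_2}(\bar{x})(p').$$

\begin{Proposition}\label{newton}
For all $q,\gamma,w$ we have $d(q,\gamma w)\equiv_h\Phi^{2K}_\gamma(d_w)(q)$.
\end{Proposition}

{\em Proof.} The inequality $\Phi^r_z(d_w)\leq d_{zw}$ follows by induction on $r$ from Lemma \ref{stable} and the fact that degrees never increase along runs.

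For the converse we prove by induction on $r$ that $d(q,\gamma w)\leq\Phi^{2r}_\gamma(d_w)(q)$ whenever $(q,\gamma w)$ has depth less than $r$. This is vacuous for $r=0$. Assume it for $r$, let $c=(q,\gamma w)$ have depth at most $r$, and put $\delta=d(c)$. Call $(p,z)$ an {\em exit} if it is reachable from $(q,\gamma)$ and either $z=\varepsilon$ or $d(p,zw)<\delta$.

Every exit satisfies $d(p,zw)\leq\Phi^{2r}_z(d_w)(p)$. We check this by induction on $|z|$, the case $z=\varepsilon$ being trivial. Let $z=\gamma'z'$. The path from $c$ to $(p,zw)$ lowers the degree, so $(p,zw)$ has depth less than $r$. Thus $d(p,zw)\leq\Phi^{2r}_{\gamma'}(d_{z'w})(p)$. The right side depends only on the coordinates $p'$ with $p\xrightarrow{\gamma'}p'$. For these, $(p',z')$ is a shorter exit, and the claim follows. Together with (\ref{reach}) this gives
\begin{equation}\label{exit}
d(p',z'w)\leq\Phi^{2r+1}_z(d_w)(p)\quad\text{for each exit }(p',z')\text{ reachable from }(p,z).
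\end{equation}

Let $P\subseteq[c]$ be the closed set of runs that never pass through a configuration $(p,zw)$ given by an exit. If $P=\emptyset$, then $\delta\leq\Phi^{2r+1}_\gamma(d_w)(q)$ by (\ref{exit}) and Lemma \ref{sum}(2), and we are done.

Otherwise, by (R1), $P$ is covered by the countably many closed sets $u\Adh(\Lambda_e)$ with $e\in E$ and $u\in\Delta^*\Lambda_e^N$. By the Baire category theorem there are such $e,u$ and a word $v$ extending $u$ with
$$\emptyset\neq P\cap v\Delta^\omega\subseteq u\Adh(\Lambda_e).$$
Extend $v$ to a word $v'\in u\Lambda_e$. The configuration after $u$ is $e$-stable and has degree $\delta$. By Lemma \ref{stable}, $v'$ passes through no exit and leads to a configuration $(q_e,zw)$ of degree $\delta$, where $z\in L(q,\gamma,e)$.

Put $P'=\{\rho\mid v'\rho\in P\}$. All runs in this closed set have types $\geq_1e$ by Lemma \ref{topol}, so $f|_{P'}\in\cL^1(P',\ell_e)$ by Proposition \ref{label}. Every other run from $(q_e,zw)$ reaches an exit. By (\ref{exit}) and Lemma \ref{sum}(2),
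$$\delta\leq\ell_e\cdot\Phi^{2r+1}_z(d_w)(q_e)\leq\Phi^{2r+2}_\gamma(d_w)(q).$$
This completes the induction. Since all depths are less than $K$, the proposition follows. \qed

\subsection{Main results}

{\em Proof of Theorem \ref{main}.} By Proposition \ref{km}, $d$ is an order embedding on Wadge degrees. By Proposition \ref{realise}, its range on $\mathcal{DV}_k$ contains $\cI_{\cT_k(1)}$, and its range on $\mathcal{V}_k$ contains $\cI_{\cT_k(2)}$.

Conversely, by Proposition \ref{newton} the degree of any acceptor is the value of the closed term $\Phi^{2K}_\#(\bar{\bot})(q_0)$. The labels of this term are in $\cT_k(2)$, and in $\cT_k(1)$ for a Muller acceptor. Its value is a join $\bigsqcup_jT_j$ of trees, each given by a closed term $\ell\cdot t$. By compactness, the open cover witnessing membership in $\cL^0(X^\omega,\bigsqcup_jT_j)$ has a finite subcover. Hence the degree is the join of finitely many $T_j$. \qed

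\medskip
For sets the structure can be made completely explicit. The first ordinal below is Duparc's \cite{d03}, and the proof follows the ordinal arithmetic of \cite{d01}.

\begin{Corollary}\label{length}
The Wadge hierarchies of $\mathcal{D}_2$ and $\mathcal{DV}_2$ have length $\omega^{\omega^2}$. Those of $\mathcal{V}_2$ and $\mathcal{S}_2$ have length $\omega^{\omega^\omega}$.
\end{Corollary}

{\em Proof.} Up to equivalence, $R$ consists of incomparable pairs $\ell^0_\alpha,\ell^1_\alpha$ for $\alpha<\lambda$, each pair lying below all later ones. Here $\lambda=\omega$ for $\cT_2(1)$, and $\lambda=\omega^\omega$ for $\cT_2(2)$, which names the non-self-dual levels of Wagner's hierarchy \cite{wag,s23}.

Put $\kappa=\omega^\omega$ and expand ordinals $\beta<\kappa^\lambda$ in base $\kappa$. Call $\beta>0$ {\em isolated} if its last nonzero coefficient is a successor. Then $\beta=\beta'+\kappa^\alpha$, where $\beta'$ is obtained by lowering that coefficient by one. Define, for isolated and for arbitrary $\beta$ respectively,
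$$T^i_\beta=\ell^i_\alpha\cdot S_{\beta'},\qquad S_\beta=\bigsqcup\{T^j_\gamma\mid\gamma\leq\beta\text{ isolated},\ j<2\}.$$
For $\gamma<\beta$ we have $T^j_\gamma\leq T^i_\beta$. This is clear if $\gamma\leq\beta'$, and otherwise follows from (\ref{absorb}) by induction on $\gamma$. Next, $T^i_\beta\not\leq T^{1-i}_\beta$. A morphism could not preserve the root, so it would give $T^{1-j}_\gamma\leq T^i_\beta\leq T^j_\gamma$ for some $\gamma<\beta$, which is impossible by induction.

For any $\beta$ and $\alpha$, (\ref{absorb}) gives $\ell^i_\alpha\cdot S_\beta\equiv T^i_{\beta+\kappa^\alpha}$. If $\ell^i_\alpha$ is below the root label of $T^j_\beta$, then $\ell^i_\alpha\cdot T^j_\beta\equiv T^j_\beta$. If not, then $\ell^i_\alpha\cdot T^j_\beta$ dominates $T^{1-j}_\beta$ too, and so is equivalent to $\ell^i_\alpha\cdot S_\beta$. The ordinals with exponents in a fixed finite set and coefficients at most $\varrho<\kappa$ are closed under suprema, and a nonzero supremum that is not attained is not isolated. By induction on rank it follows that a forest with finitely many labels and rank $\varrho<\kappa$ is equivalent to some $T^i_\beta$ or $S_\beta$ with coefficients at most $\varrho$. For a tree the first case holds.

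A term has finitely many labels, and by induction it adds at most some $\omega^m$ to the largest rank of its arguments. So each tree in $\cI_R$ is some $T^i_\beta$. Conversely, put
$$h_{\alpha,0}(x)=\ell^0_\alpha\cdot x\sqcup\ell^1_\alpha\cdot x,\qquad h_{\alpha,m+1}(x)=\It_y(y,h_{\alpha,m}(x\sqcup y)).$$
Then $h_{\alpha,m}$ sends $S_\beta$ to $S_{\beta+\kappa^\alpha\omega^m}$, so all $S_\beta$ and $T^i_\beta$ are values of closed terms. Thus $\cI_R$ consists of the pairs $T^0_\beta,T^1_\beta$ and their joins. The isolated ordinals have order type $\kappa^\lambda=\omega^{\omega\cdot\lambda}$, as required. \qed

\medskip
This proof shows that, for $k=2$, the trees in $\cI_R$ are exactly the trees of rank less than $\omega^\omega$ with finitely many labels from $R$. For larger $k$ the terms cannot be replaced by this condition, because a stack forces counters to be used in the reverse order of their creation. Below, a word over $\bar{k}$ stands for a chain read from its root.

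\begin{Proposition}\label{norank}
Let $k\geq3$, $T_n=2\cdot\bigsqcup_m(01)^n(02)^m$ and $T=0\cdot\bigsqcup_nT_n$. The tree $T$ has rank $\omega+2$ and lies below the degree of a regular $k$-partition, but it is not the degree of any member of $\mathcal{S}_k$.
\end{Proposition}

{\em Proof.} The tree $T$ is below the one-node tree with label $0\cdot(1\sqcup2)$, which is a regular degree by \cite{s23}. Suppose that $T$ is equivalent to the value of a closed term, and let $n$ exceed the number of nodes of this term. Fix morphisms in both directions, and let the walk $\pi$ be the image of the root of $T_n$. The subtree at $\pi$ is below some $T_{n'}$. Hence it contains no chain $(01)^j$ with $j>n'$, and each of its nodes labeled $1$ has a subtree below a finite chain.

For each $m$, the image of the chain $(01)^n(02)^m$ gives a legal walk extending $\pi$. Among the images of the nodes labeled $1$, two end at the same node of the term. The cycle between them passes a node labeled $0$. Let $y$ be the outermost variable spent on this cycle; it is not loaded on the cycle.

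If $y$ was last loaded after $\pi$, then by making the loads after $\pi$ larger we can repeat the cycle arbitrarily often. This gives arbitrarily long chains $(01)^j$, which is impossible. So $y$ was last loaded within $\pi$. In the position just after $y$ is spent on the cycle, all counters in scope are therefore bounded by their values at $\pi$. There are finitely many such positions, so one of them occurs for infinitely many $m$. Its value dominates every $(02)^m$. But this position follows a node labeled $1$, so its value is below a finite chain, a contradiction. \qed

\section{Computability issues}\label{compl}

The Wadge game for two pushdown acceptors involves two independent stacks. Passing to terms lets us replace it by a game on a finite graph.

\begin{Proposition}\label{game}
The relation $\leq_h$ between the values of closed terms is decidable.
\end{Proposition}

{\em Proof.} Let the terms $t,t'$ have disjoint variables, and replace $t$ by $t\sqcup\bot$ so that its root is not a label node. Consider the following game, played one edge at a time. In each round Spoiler extends his legal walk in $t$, by at least one edge, to a label node. Duplicator then extends her legal walk in $t'$, possibly by no edge, to a label node with a greater or equal label. A player who cannot complete a move loses. All plays are finite. By Subsection \ref{terms}, Duplicator wins iff $t\leq_ht'$. Indeed, she can follow a morphism; conversely, a winning strategy defines a morphism by its answers when Spoiler visits the nodes of a branch one by one.

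In the {\em abstract game} we forget the counters and allow every spend. In an infinite play, call a variable {\em exhausted} if it is spent infinitely often and loaded finitely often. Such variables exist. We declare the loser to be the owner of the exhausted variable whose last load is earliest. This is an $\omega$-regular game on a finite graph. By the B\"uchi-Landweber theorem \cite{bl}, its winner is computable and has a finite-memory winning strategy. Let $M$ be the number of pairs consisting of a vertex of this game and a memory state.

We show that the same player wins the original game. The player follows the abstract strategy and, at each load, chooses the value $M(S+1)$, where $S$ is the sum of the opponent's current counters. It suffices to show that no spend required by the strategy is ever illegal.

Suppose that $y$ is loaded at time $n_0$, and that the strategy then asks for $M(S+1)+1$ spends of $y$ with no new load of $y$. Call a spend by the opponent {\em old} if its variable was last loaded before $n_0$. There are at most $S$ old spends after $n_0$. So some interval without old spends contains $M+1$ of the requests to spend $y$, and two of these occur at the same vertex and memory state. Repeating the segment between them forever gives an abstract play consistent with the strategy. In this play $y$ is exhausted, with last load at $n_0$. Every exhausted variable of the opponent was last loaded after $n_0$, since the segment has no old spends. So the player loses this play, a contradiction. \qed

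\begin{Theorem}\label{dec}
The isomorphisms of Theorem \ref{main} are computable in both directions. Wadge reducibility between the partitions recognised by two given pushdown $k$-acceptors is decidable. The same holds for partitions whose components are given by nondeterministic visibly pushdown automata.
\end{Theorem}

{\em Proof.} Subsection \ref{toterms} computes a closed term for the degree of an acceptor, and Proposition \ref{game} compares two such terms. An equivalent term of the form $\ell_1\cdot t_1\sqcup\cdots\sqcup\ell_m\cdot t_m$ exists by Theorem \ref{main}, and can be found by search. Proposition \ref{realise} gives the inverse map. Nondeterministic automata are first converted to an acceptor as in Section \ref{prel}. \qed

\medskip
The analysis of loops also tells us when the condition on steps can be eliminated.

\begin{Theorem}\label{det}
A partition in $\mathcal{S}_k$ belongs to $\mathcal{D}_k$ iff its components are $\bfDe^0_3$. A partition in $\mathcal{V}_k$ belongs to $\mathcal{DV}_k$ iff its components are $\bfDe^0_3$. This condition is decidable, and when it holds a Muller acceptor can be computed.
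\end{Theorem}

{\em Proof.} Muller acceptors have $\bfDe^0_3$ components. Given any acceptor, consider the types $e$ for which the head $a_e$ is reachable from $c_0$. They form a $\leq_1$-upward closed set. By Lemma \ref{crit} we can decide whether $A$ is constant on each $\equiv_1$-class of such types.

If it is not, Lemma \ref{least} gives such types $e_0\leq_2e$ with $A(e_0)\neq A(e)$. Apply Lemma \ref{hard} with a one-node outer tree and the inner tree $A(e_0)\cdot A(e)$. It reduces every $\bfSig^0_3$-set to the component with index $A(e)$, which is therefore not $\bfDe^0_3$.

Suppose that $A$ is constant on these classes. For $e\in E$ and $u\in\Delta^*$, let $i_e(u)$ be the least $i$ such that deleting the first $i$ letters of $u$ leaves a word of $\Pref(\Lambda_e)$. This number does not decrease as $u$ grows. Let $J_e$ be the set of words at whose last letter it increases. The language $J_e$ is definable in monadic second-order logic with the matching relation, so a deterministic visibly pushdown automaton over $\Delta$ recognises it. A run lies in $\Delta^*\Adh(\Lambda_e)$ iff only finitely many of its prefixes are in $J_e$.

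Run all these automata on the transitions performed by the acceptor. Their stacks move together with its stack, so the product is a pushdown acceptor, and it is visibly pushdown if the given one is. The transitions it uses infinitely often determine the set $\{e\mid\rho\in\Delta^*\Adh(\Lambda_e)\}$. By Lemma \ref{topol}, the $\leq_1$-greatest elements of this set are $\equiv_1$-equivalent to the types of $\rho$. They therefore determine $f(\rho)$, and this is a Muller condition. \qed

\section{Future work}

We have not determined the complexity of the problems in Theorem \ref{dec}, and our algorithm is not designed to be efficient. We also leave open which transducers suffice to compute the reductions; for regular $k$-partitions finite ones do \cite{s23}. Two larger classes are not covered by our proofs: the $k$-partitions whose components are recognised by $k$ unrelated deterministic pushdown automata, and those recognised by deterministic higher-order pushdown automata.

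\end{document}
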